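\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\inj}{\hookrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

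\title{Effective Shafarevich for $\GL_2$-type by compactness.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{Abstract.}
\begin{abstract}
Alp\"oge showed that, over a totally real field of odd degree, an algorithm can list the abelian varieties of $\GL_2$-type of given dimension with good reduction outside a given finite set. We give a short proof of this theorem at full strength.

Potential modularity enters once, as a pure existence statement. No heights appear. The residual irreducibility that we need comes down to the fact that an odd number is not twice an integer.
\end{abstract}

\section{Introduction.}

To make a finiteness theorem effective is to know when to stop looking. A search through equations meets every abelian variety sooner or later, and the difficulty is to recognize that none is missing. For varieties of $\GL_2$-type over a totally real field of odd degree, Alp\"oge \cite{alpoge} does this by computing a height bound in advance. For that he has to make potential modularity both uniform and computable.

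We use a different stopping rule. Alongside the search for varieties, we list finite approximations to \emph{mock systems}, which are systems of Galois representations obeying the same local conditions as Tate modules. Once the two searches show the same Frobenius traces at a fixed finite set of primes, every isogeny class has been found. Modularity is needed only to see that this moment arrives: otherwise compactness would produce a mock system that comes from no abelian variety. We never have to know over which field, or at which level, that one system becomes modular.

The argument needs residual irreducibility at large primes, and in odd degree this is quick. A one-dimensional constituent would force $[K:\Q]/2$ to be an integer. The same fact tells us when an isogeny class has been exhausted.

\subsection{Main theorem.}

An abelian variety $A/K$ is \emph{of $\GL_2$-type over $K$} if some number field of degree $\dim A$ embeds unitally in $\End^0_K(A) := \End_K(A)\otimes\Q$. We do not assume that $A$ is simple, polarized, or without potential complex multiplication.

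\begin{thm}[Alp\"oge, Theorem 1.1 of \cite{alpoge}]\label{main}
Let $g\geq 1$. Let $K$ be a totally real number field of odd degree. Let $S$ be a finite set of places of $K$. Then: a single algorithm, which halts on every such input $(g,K,S)$, lists up to $K$-isomorphism the abelian varieties over $K$ that have dimension $g$, are of $\GL_2$-type over $K$, and have good reduction outside $S$.
\end{thm}

The applications to curves in \cite{alpoge}, for instance to $x^6+4y^3=a^2$, use only the statement of this theorem, so they follow as they do there.

\subsection{Remarks.}

The only earlier proof we know is that of \cite{alpoge}, which grew out of Chapter 9 of \cite{thesis}. It has three stages. The first is an effective large image theorem, proved with Dickson's classification, an analysis of units and Hecke characters, and a transfer of congruences between two primes. The second reopens Snowden's proof \cite{snowden} of potential modularity, makes its use of Moret-Bailly's theorem algorithmic, and runs it for every residual representation and local type. The third bounds the levels, passes to the Jacobians of explicit Shimura curves, and bounds heights through theorems of Masser--W\"ustholz, Gaudron--R\'emond, Bost and Silverberg.

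Here the first stage becomes the half-page Lemma \ref{parity}, which also covers the induced representations that Lemma 3.9 of \cite{alpoge} excludes. The second and third give way to a compactness argument and the elementary Lemma \ref{smooth}. The deep theorems we quote (Faltings' theorems, potential modularity, solvable descent, and the Shimura curve construction) all underlie \cite{alpoge} as well, and we use them only in qualitative form. Like the algorithm of \cite{alpoge}, ours contains an unbounded search, and we do not estimate its running time.

The work closest in method is that of Alp\"oge--Lawrence \cite{alpoge-lawrence}. The idea of playing a search for varieties against a search for finite flat Galois modules, and of finishing with K\H{o}nig's lemma, is theirs. They treat all abelian varieties, use one prime $\ell$ together with the Masser--W\"ustholz estimate, and prove termination assuming the Hodge, Tate and Fontaine--Mazur conjectures. Helm--Voloch \cite{helm-voloch} and Baldi--Grossi \cite{baldi-grossi} obtain abelian varieties from compatible systems by way of Serre's conjecture, unconditionally over $\Q$. Our contribution is to set up the search so that Theorem \ref{main} follows from qualitative potential modularity, with one parity argument ensuring termination and also replacing the isogeny estimate.

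\section{Acknowledgements.}

Several further ideas below are borrowed. Lemma \ref{structure} adapts an argument of Ribet \cite{ribet-q}; compare Lemma 3.6 of \cite{alpoge}. Lemma \ref{test}(1) is Faltings' \cite{faltings}. Lemma \ref{test}(2) and the plan of Lemma \ref{smooth} appear in Alp\"oge's \cite{un-peu}, where they are combined with his large image theorem to prove a stronger isogeny estimate. Lemma \ref{parity} uses the method of isogeny characters of Serre \cite{serre-72} and Mazur \cite{mazur}, extended to abelian varieties in \cite{larson-vaintrob, bcdf}. Evaluating the character on a rational prime is the transfer step in Faltings' proof of the Shafarevich conjecture. The descent to odd degree in Lemma \ref{genuine} is due to Taylor and Snowden \cite[\S 9]{snowden} and is also used in \cite{alpoge}. All of these lemmas are proved here.

\section{Preliminaries.}

Fix $(g,K,S)$, discard the infinite places of $S$, and put $d := [K:\Q]$. Abelian varieties and their homomorphisms are over $K$ unless we say otherwise. As in \cite{alpoge}, the varieties sought in Theorem \ref{main} are called \emph{relevant}. We write $G_L$ for the absolute Galois group of a field $L$. The letter $v$ denotes a finite place of $K$, with inertia group $I_v$ and arithmetic Frobenius $\Frob_v$. Representations are continuous, and the cyclotomic character has Hodge--Tate weight $1$.

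\subsection{Quoted results.}

\begin{thm}[Faltings \cite{faltings}, Zarhin \cite{zarhin}]\label{faltings}
Let $A$ be an abelian variety. Let $\ell$ be a prime. Then: $V_\ell A$ is semisimple and determines $A$ up to isogeny, the image of $G_K$ spans the commutant of $\End^0(A)$ in $\End_{\Q_\ell}(V_\ell A)$, and the isogeny class of $A$ contains finitely many isomorphism classes.
\end{thm}

A finite $G_K$-module is \emph{flat at $v$} if it extends to a finite flat commutative group scheme over the localization of $\oo_K$ at $v$. For $v$ unramified over $\ell$, the \emph{fundamental characters of level $r$} are $\theta,\theta^\ell,\dots,\theta^{\ell^{r-1}}$, where the surjection $\theta: I_v\to\F_{\ell^r}^\times$ gives the action on $\ell^{1/(\ell^r-1)}$.

\begin{thm}[Raynaud, Corollaire 3.4.4 and Proposition 2.3.1 of \cite{raynaud}]\label{raynaud}
Let $v$ be unramified over an odd prime $\ell$. Then:
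\begin{enumerate}
\item[(1)] If $M$ is an $\F_\ell[G_K]$-module flat at $v$, and $\chi$ is a character of $I_v$ that is a constituent of $M\otimes\Fbar_\ell$ and satisfies $\chi^{\ell^r-1}=1$, then $\chi$ is a (possibly empty) product of distinct fundamental characters of level $r$.\footnote{Raynaud takes the least such $r$. Any other is a multiple of it, and on raising the level distinct fundamental characters become products over disjoint sets of fundamental characters.}
\item[(2)] If $\Lambda$ is a $\Z_\ell$-lattice with $G_K$-action and every $\Lambda/\ell^n$ is flat at $v$, then locally at $v$ it is the Tate module of an $\ell$-divisible group over the valuation ring. In particular \cite{fontaine}, $\Lambda\otimes\Q$ is crystalline at $v$ with Hodge--Tate weights in $\{0,1\}$.
\end{enumerate}
\end{thm}

A two-dimensional $p$-adic Galois representation of a totally real field is \emph{modular} if it is attached to a cuspidal Hilbert eigenform of parallel weight two, normalized so that its Hodge--Tate weights are $0$ and $1$. The next theorem goes back to Taylor \cite{taylor}, and a more general form is in \cite{snowden}. As stated it is the case $n=2$ of Theorem C of \cite{blggt}, together with Lemma 1.4.3 there.

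\begin{thm}[Potential modularity]\label{potential}
Let $p\geq 7$ be unramified in $K$. Let $\rho: G_K\to\GL_2(\Qbar_p)$ be unramified almost everywhere, totally odd, and crystalline above $p$ with Hodge--Tate weights $0$ and $1$ for each embedding $K\inj\Qbar_p$. Suppose that $\rhobar$ is irreducible on $G_{K(\zeta_p)}$. Then: $\rho|_{G_L}$ is modular for some finite totally real Galois extension $L/K$.
\end{thm}

\begin{thm}[Langlands; Jacquet--Langlands, Hida, Carayol]\label{descent}
Let $L'$ be a totally real number field. Let $\rho: G_{L'}\to\GL_2(\Qbar_p)$. Then:
\begin{enumerate}
\item[(1)] If $L/L'$ is a finite solvable totally real Galois extension and $\rho|_{G_L}$ is irreducible and modular, then $\rho$ is modular \textup{(\cite{langlands}; see \cite[Lemma 2.2.2]{blggt})}.
\item[(2)] If $[L':\Q]$ is odd and $\rho$ is modular, then $\rho$ embeds in $V_pJ\otimes\Qbar_p$ for some abelian variety $J/L'$ \textup{(\cite[Theorem 4.4]{hida}, \cite{carayol})}.
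\end{enumerate}
\end{thm}

We also use that a Hodge--Tate character of a totally real field is an integer power of the cyclotomic character times a character of finite order \cite[Chapters II and III]{serre-book}.

\subsection{Varieties of $\GL_2$-type over a real field.}

Call $B$ \emph{basic, with field $F$,} if $\End(B)=\oo_F$ for a number field $F$ of degree $\dim B$.

\begin{lem}\label{structure}
\textup{(1)} If $B$ is simple and $V_\ell B\otimes\Qbar_\ell$ has a constituent of dimension at most $2$, then $B$ is isogenous to a basic variety.

\textup{(2)} A variety is of $\GL_2$-type if and only if it is isogenous to a power of a basic variety.
\end{lem}

\begin{proof}
Choose a real place of $K$. For any $A$, complex conjugation splits $H_1(A(\CC),\Q)$ into two $\End^0(A)$-stable eigenspaces $H^\pm(A)$. It is antiholomorphic, so each has dimension $\dim A$.

(1) Let $D := \End^0(B)$ have centre $F$, write $[D:F]=e^2$, and let $k := \dim_D H^+(B)\geq 1$. Then $V_\ell B$ is free of rank $2k$ over $D\otimes\Q_\ell$, and $D\otimes\Qbar_\ell$ is a product of copies of $M_e(\Qbar_\ell)$. By Theorem \ref{faltings}, every constituent of $V_\ell B\otimes\Qbar_\ell$ has dimension $2ke$. So $k=e=1$, that is, $D=F$ and $[F:\Q]=\dim B$. An isogeny makes the order $\End(B)$ maximal.

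(2) Let $E\subseteq\End^0(A)$ be a field of degree $\dim A$. It acts on $H^+$ of each isotypic part of $A$. So each part has dimension at least $\dim A$, and there is only one. Moreover $E$ cuts $V_\ell A\otimes\Qbar_\ell$ into two-dimensional representations, so (1) applies to the simple factor. Conversely, $M_m(F)$ contains every extension of $F$ of degree $m$.
\end{proof}

Let $B$ be basic with field $F$. Then $T_\ell B$ is free of rank two over $\oo_F\otimes\Z_\ell$. At a place $v\nmid\ell$ of good reduction, the characteristic polynomial of $\Frob_v$ on it lies in $\oo_F[X]$ and does not depend on $\ell$ \cite[Chapter II]{ribet-76}. Write $a_v(B)\in\oo_F$ for the trace. By Theorem \ref{faltings}, $G_K$ spans $M_2(F\otimes\Q_2)$ on $V_2B$. Taking traces gives:
\begin{itemize}
\item[$(*)$] If the Frobenius elements above a set of good places $v\nmid 2$ have the same $\Q_2$-span on $V_2B$ as $G_K$, then the corresponding $a_v(B)$ span $F$ over $\Q$.
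\end{itemize}

\subsection{A test set of primes.}

By Hermite--Minkowski we can compute the compositum $K_1$ of the Galois extensions of $K$ that have degree at most $2^{8g^2}$ and are unramified at all $v\notin S$ with $v\nmid 2$. By Chebotarev we can find by trial a finite set $T$ of such places whose Frobenius classes cover $\Gal(K_1/K)$. Put
\[
N := \max_{v\in T}\Nm v,\qquad \Delta := (4gN)^g,\qquad t(A) := \bigl(\tr(\Frob_v\mid V_2A)\bigr)_{v\in T}\in\Z^T.
\]

\begin{lem}\label{test}
\textup{(1)} Relevant varieties $A$ and $A'$ with $t(A)=t(A')$ are isogenous.

\textup{(2)} Let $B$ be basic with field $F$, and suppose a power of $B$ is relevant. Then: $|\disc F|$ and the index of $\sum_{v\in T}\Z\, a_v(B)$ in $\oo_F$ are both at most $\Delta$.
\end{lem}

\begin{proof}
Let $R$ be the $\Z_2$-span of $G_K$ in $\End(T_2A)\times\End(T_2A')$ in case (1), and in $\End(T_2B)$ in case (2). Its rank is at most $8g^2$, so $G_K\to(R/2R)^\times$ factors through $\Gal(K_1/K)$. By Nakayama's lemma the Frobenius elements above $T$ span $R$.

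In case (1) it follows that $V_2A$ and $V_2A'$ have the same character, and Theorem \ref{faltings} applies. In case (2), by $(*)$, some of the $a_v(B)$ with $v\in T$ form a $\Q$-basis of $F$. Their conjugates have modulus at most $2\sqrt N$, so by Hadamard's inequality this basis has discriminant at most $\Delta$ in absolute value. That discriminant is $\disc F$ times the square of the index in $\oo_F$ of the lattice the basis spans.
\end{proof}

\subsection{Mock systems.}

Put $w := \#\GL_{2g}(\Z/15)$.

\begin{defn}\label{mock}
A \emph{mock system} $\M$ consists of a number field $F$ of degree dividing $g$, a polynomial $P_v=X^2-a_vX+b_v\in\oo_F[X]$ for each $v\notin S$, and a homomorphism $\rho_\ell: G_K\to\GL_2(\oo_F\otimes\Z_\ell)$ for each prime $\ell$, such that:
\begin{enumerate}
\item[(a)] under every embedding $F\inj\CC$, the roots of $P_v$ have modulus $\sqrt{\Nm v}$;
\item[(b)] if $v\notin S$ and $v\nmid\ell$, then $\rho_\ell$ is unramified at $v$, and $\rho_\ell(\Frob_v)$ has characteristic polynomial $P_v$;
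\item[(c)] if $v\notin S$ and $v\mid\ell$, then the reduction of $\rho_\ell$ modulo each power of $\ell$ is flat at $v$;
\item[(d)] if $v\in S$ and $v\nmid\ell$, then $(\rho_\ell(\tau)^w-1)^2=0$ for all $\tau\in I_v$;
\item[(e)] $\det\rho_\ell(c)=-1$ for every complex conjugation $c$.
\end{enumerate}
We put $t(\M) := \bigl(\frac{g}{[F:\Q]}\Tr_{F/\Q}a_v\bigr)_{v\in T}$.
\end{defn}

Let $A$ be relevant, and write $A\sim B^m$ with $B$ basic. The Tate modules of $B$ form a mock system $\M_B$ with $t(\M_B)=t(A)$. Indeed (a) is Weil's theorem, and (b) and (c) come from good reduction. Condition (d) holds because $B$ is semistable over $K(B[15])$, whose degree over $K$ divides $w$ \cite[Expos\'e IX, 3.5 and 4.7]{sga7}. Condition (e) holds because at each real place the spaces $H^\pm(B)$ are lines over $F$.

\subsection{Residual irreducibility by parity.}

Fix a prime $q$ that is unramified in $K$ and lies below no place of $S$. Put
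\[
C := \max\Bigl((2q^{dw})^{2^dg},\ \Delta,\ |\disc K|,\ \prod_{v\in S}\Nm v\Bigr).
\]
A prime $\ell>C$ is at least $7$, differs from $q$, is unramified in $K$, and lies below no place of $S\cup T$. Given a mock system and an embedding $\iota: F\inj\Qbar_\ell$, write $\rho_\iota: G_K\to\GL_2(\Zbar_\ell)$ for the representation obtained from $\rho_\ell$, and $\rhobar_\iota: G_K\to\GL_2(\Fbar_\ell)$ for its reduction.

\begin{lem}\label{parity}
Let $\M$ be a mock system. Let $\ell>C$ be prime. Let $\iota: F\inj\Qbar_\ell$. Then: $\rhobar_\iota$ is irreducible, even on $G_{K(\zeta_\ell)}$.
\end{lem}

\begin{proof}
Suppose that a character $\chi: G_K\to\Fbar_\ell^\times$ is a constituent of $\rhobar_\iota$. Regard it as an id\`ele class character $\prod\chi_v$, with uniformizers corresponding to arithmetic Frobenius elements. We evaluate $\chi^w$ on the principal id\`ele $q$.

The infinite places contribute nothing, as $q>0$. By (b) and (d), neither do the places $v\nmid q\ell$. At $v\mid q$, the value $\chi_v(q)=\chi(\Frob_v)$ is the reduction of a root $\alpha_v\in\Zbar_\ell$ of $\iota P_v$. Finally let $v\mid\ell$ have residue degree $f_v$. On units $\chi_v$ factors through the residue field. So by Theorem \ref{raynaud}(1), $\chi|_{I_v}$ is a product of $s_v$ fundamental characters of level $f_v$, with $0\leq s_v\leq f_v$. Each of these sends the unit $q$ to $q^{-1}$ \cite[\S 1.5]{serre-72}. Artin reciprocity therefore gives, modulo the maximal ideal of $\Zbar_\ell$,
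\[
\alpha^w\equiv q^{sw},\qquad\text{where}\quad \alpha := \prod_{v\mid q}\alpha_v\quad\text{and}\quad s := \sum_{v\mid\ell}s_v\in\{0,1,\dots,d\}.
\]
Now $\alpha$ is an algebraic integer of degree at most $2^dg$, and by (a) all its conjugates have modulus $q^{d/2}$. \emph{Since $d$ is odd, $s\neq d/2$.} So $\alpha^w-q^{sw}\neq 0$. Its norm is then a nonzero multiple of $\ell$ of absolute value at most $(2q^{dw})^{2^dg}<\ell$, which is absurd. Hence $\rhobar_\iota$ is irreducible.

Its restriction to the normal subgroup $G_{K(\zeta_\ell)}$ is thus semisimple. If the restriction is reducible, its commutant has dimension at least $2$. The group $\Gal(K(\zeta_\ell)/K)$ is cyclic of order prime to $\ell$, and it acts on this commutant fixing only the scalars. A nonscalar eigenvector gives $\rhobar_\iota\cong\rhobar_\iota\otimes\varepsilon$ for a nontrivial character $\varepsilon$ of that group.

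Take $v\mid\ell$, and take $\tau\in I_v$ generating tame inertia topologically. As $K(\zeta_\ell)/K$ is totally and tamely ramified at $v$, we have $\varepsilon(\tau)\neq 1$, so $\tr\rhobar_\iota(\tau)=0$. By Theorem \ref{raynaud}(1), for a suitable $r$ the eigenvalues of $\rhobar_\iota(\tau)$ are $\zeta^a$ and $\zeta^b$, where $\zeta$ has order $\ell^r-1$ and $0\leq a,b\leq(\ell^r-1)/(\ell-1)$. But $\zeta^{a-b}=-1$ requires $|a-b|\geq(\ell^r-1)/2$, which is impossible for $\ell>3$.
\end{proof}

\subsection{Isogenies without large prime factors.}

\begin{lem}\label{smooth}
Let $A$ and $A'$ be isogenous relevant varieties. Then: there is an isogeny $A\to A'$ whose degree has no prime factor greater than $C$.
\end{lem}

\begin{proof}
The existence of such an isogeny is a symmetric and transitive relation, so we may assume that $A=B^m$ with $B$ basic with field $F$. The $\oo_F$-module $\Hom(B,A')$ is projective of rank $m$. By Steinitz's theorem and Minkowski's bound it is isomorphic to $\oo_F^{m-1}\oplus\mathfrak{b}^{-1}$, for an integral ideal $\mathfrak{b}$ of norm at most $|\disc F|\leq\Delta$. So it has a free submodule $\bigoplus_{i=1}^m\varphi_i\oo_F$ of index at most $\Delta$. We show that no prime $\ell>C$ divides the degree of the isogeny $\varphi := (\varphi_1,\dots,\varphi_m): B^m\to A'$.

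Put $k := \oo_F/\ell$, a product of fields. Let $R$ be the $\F_\ell$-span of $G_K$ in $\End_k(B[\ell])=M_2(k)$. We claim that $R=M_2(k)$. Lemma \ref{parity} for $\M_B$ and Burnside's theorem give $kR=M_2(k)$. Hence $R$ has no nonzero nilpotent ideal, and its centre $Z$ lies in $k$. By Wedderburn's theorems $R$ is a product of matrix algebras over the fields making up $Z$. So over each factor of $k$ the surjection $R\otimes_Zk\to M_2(k)$ has simple source, and it is an isomorphism. By Skolem--Noether the traces of elements of $R$ then lie in $Z$. These traces include the $a_v(B)$ for $v\in T$, which span $k$ by Lemma \ref{test}(2). So $Z=k$, proving the claim.

It follows that every Galois submodule of $B[\ell]^m=B[\ell]\otimes_kk^m$ has the form $B[\ell]\otimes_kU$ for a $k$-submodule $U\subseteq k^m$. Suppose that $\ell\mid\deg\varphi$, and apply this to $(\ker\varphi)[\ell]$. We get $(x_i)\in\oo_F^m\setminus\ell\oo_F^m$ such that $\psi := \sum\varphi_ix_i$ kills $B[\ell]$. Then $\psi/\ell$ lies in $\Hom(B,A')$ and has order $\ell$ modulo $\bigoplus\varphi_i\oo_F$. This contradicts $\ell>\Delta$.
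\end{proof}

\section{Proof of Theorem \ref{main}.}

We begin with the only step that involves modular forms. Nothing in it has to be computed.

\begin{lem}\label{genuine}
Let $\M$ be a mock system. Then: $t(\M)=t(A)$ for some relevant $A$.
\end{lem}

\begin{proof}
Choose a prime $p>C$ and an embedding $\iota: F\inj\Qbar_p$, and put $\rho := \rho_\iota\otimes\Qbar_p$. By (c) and Theorem \ref{raynaud}(2), $\rho$ is crystalline above $p$ with weights in $\{0,1\}$. Up to a character of finite order, $\det\rho$ is then the $j$-th power of the cyclotomic character for some $j\in\Z$, and (a) forces $j=1$. So at each embedding of $K$ the two weights are $0$ and $1$. With (b), (e) and Lemma \ref{parity}, Theorem \ref{potential} now shows that $\rho$ becomes modular over a totally real Galois extension $L/K$.

The restriction $\rho|_{G_L}$ is irreducible. Indeed a character in it would be Hodge--Tate, so the modulus of its value at a Frobenius element would be an integer power of the norm, contrary to (a). Let $L'$ be the fixed field of a Sylow $2$-subgroup of $\Gal(L/K)$. Then $L/L'$ is solvable and $[L':\Q]$ is odd. By Theorem \ref{descent}, $\rho|_{G_{L'}}$ embeds in $V_pJ\otimes\Qbar_p$ for some $J/L'$.

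The Tate module of the Weil restriction $\Res_{L'/K}J$ is induced from that of $J$. By Frobenius reciprocity, $\rho$ is therefore a constituent of $V_pB\otimes\Qbar_p$ for some simple factor $B$ of $\Res_{L'/K}J$. By Lemma \ref{structure}(1) we may take $B$ basic, with field $F'$ say. Then $\rho$ is the summand cut out by an embedding $\iota': F'\inj\Qbar_p$, so
\[
\iota'(a_v(B))=\iota(a_v)\quad\text{for almost all }v.
\]
By Chebotarev and $(*)$, these $a_v(B)$ span $F'$. Hence $\iota'F'\subseteq\iota F$, and $\dim B=[F':\Q]$ divides $g$.

Put $A := B^{g/\dim B}$, which has dimension $g$ and is of $\GL_2$-type. For every $\ell$ and almost all $v$,
\[
\tr(\Frob_v\mid V_\ell A)=\frac{g}{[F':\Q]}\Tr_{F'/\Q}a_v(B)=\frac{g}{[F:\Q]}\Tr_{F/\Q}a_v.
\]
So $V_\ell A$ is the semisimplification of the sum of $g/[F:\Q]$ copies of $\rho_\ell\otimes\Q$, viewed as a representation over $\Q_\ell$. By (b) it is unramified at each $v\notin S$ with $v\nmid\ell$. As $\ell$ is arbitrary, the N\'eron--Ogg--Shafarevich criterion shows that $A$ has good reduction outside $S$. Taking $\ell=2$ gives $t(A)=t(\M)$.
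\end{proof}

Next we approximate mock systems by finite data. By Hermite--Minkowski we can list, up to isomorphism, the fields $F$ of degree dividing $g$ with $|\disc F|\leq\Delta$. For $n\geq N$, let $X_n$ be the set of tuples consisting of
\begin{itemize}
\item a field $F$ from this list,
\item a monic quadratic $P_v\in\oo_F[X]$ for each $v\notin S$ with $\Nm v\leq n$, and
\item a homomorphism $\rho_\ell: G_K\to\GL_2(\oo_F/\ell^n)$ for each prime $\ell\leq n$,
\end{itemize}
subject to (a)--(e). In (b), the characteristic polynomial is prescribed only when $\Nm v\leq n$. The formula in Definition \ref{mock} defines a map $t: X_n\to\Z^T$. Reducing and forgetting gives maps $X_{n+1}\to X_n$ that preserve $t$, and every element of $\varprojlim X_n$ is a mock system.

\begin{lem}\label{levels}
\textup{(1)} The set $X_n$ is finite and can be computed from $(g,K,S,n)$.

\textup{(2)} Let $\Sigma := \{t(A): A\text{ relevant}\}$. Then: $\Sigma\subseteq t(X_n)$ for all $n\geq N$, with equality for all large $n$.
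\end{lem}

\begin{proof}
(1) Condition (a) bounds all conjugates of the coefficients of $P_v$, so we can list the possible $P_v$. By (b) and Hermite--Minkowski, all the possible $\rho_\ell$ factor through the Galois group of one computable finite extension of $K$. In that group we can check (b), (d) and (e).

For (c) we must decide whether a given finite Galois module is flat at $v$. Let $\mathcal{H}$ be its Hopf algebra over $K$, and let $\mathcal{H}^*$ be the dual Hopf algebra. Both are products of number fields. Over the localization of $\oo_K$ at $v$, a finite flat model is a lattice $\Lambda\subseteq\mathcal{H}$ stable under the Hopf algebra operations. Both $\Lambda$ and its dual lattice in $\mathcal{H}^*$ are then orders. So $\Lambda$ lies in the maximal order of $\mathcal{H}$ and contains the dual of the maximal order of $\mathcal{H}^*$ (compare \cite[\S 2.2]{raynaud}). Only finitely many lattices do so, and we test each.

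(2) If $A\sim B^m$ is relevant with $B$ basic, then the field of $B$ is on our list by Lemma \ref{test}(2). Truncating $\M_B$ shows that $t(A)\in t(X_n)$. The finite sets $t(X_n)$ decrease, so for large $n$ they equal their intersection. If $x$ lies in this intersection, the fibres of $t$ over $x$ form an inverse system of nonempty finite sets. Its limit is nonempty, so $x=t(\M)$ for a mock system $\M$. By Lemma \ref{genuine}, $x\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A \emph{certificate} consists of an integer $n\geq N$, a finite (possibly empty) list $A_1,\dots,A_r$ of relevant varieties, and finitely many isogenies among them, such that:
\begin{enumerate}
\item[(i)] $t(X_n)\subseteq\{t(A_1),\dots,t(A_r)\}$;
\item[(ii)] for each $i$, every Galois-stable subgroup of $A_i[C!]$ is the kernel of one of the given isogenies $A_i\to A_j$.
\end{enumerate}
The algorithm searches for a certificate and outputs the list in the first one it finds.

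\emph{Certificates can be recognized.} Present a relevant variety by equations for a projective abelian scheme over $\oo_{K,S}$ of relative dimension $g$, for its group law, and for an endomorphism killed by an irreducible integer polynomial of degree $g$. Present isogenies by equations too. Every relevant variety has such a presentation, and elimination theory checks that given equations are of this kind. It also computes torsion subgroups with their Galois action. This lets us check (ii), and gives $t(A_i)$ from $A_i[2^k]$ once $2^k>4g\sqrt N$. With Lemma \ref{levels}(1) we can then check (i).

\emph{A certificate exists.} The set $\Sigma$ is finite, so by Lemma \ref{test}(1) and Theorem \ref{faltings} there are finitely many relevant varieties up to isomorphism. List them all. A quotient of a relevant variety by a finite Galois-stable subgroup is relevant, so there are isogenies as in (ii). By Lemma \ref{levels}(2), (i) holds for large $n$.

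\emph{The list in any certificate is complete.} Let $A$ be relevant. Then $t(A)\in t(X_n)$, so $t(A)=t(A_i)$ for some $i$ by (i). By Lemmas \ref{test}(1) and \ref{smooth} there is an isogeny $A_i\to A$ whose kernel is killed by a power of $C!$. Factor it into isogenies whose kernels are killed by $C!$. By (ii) and induction, each variety along this chain is isomorphic to a listed one. In particular $A$ is.\footnote{An isomorphism class may occur in the list more than once. If desired, repetitions can be deleted as follows. Compute $\End(A_i\times A_j)$ by \cite[Theorem 7.7]{alpoge-lawrence}. Since $\End(A_i)$ is an order in a matrix algebra over a number field, the algorithm of \cite{bhj} decides whether $\Hom(A_i,A_j)$ is free of rank one over it, and if so finds a generator. We have $A_i\cong A_j$ exactly when it is free of rank one and this generator has degree $1$.}
\end{proof}

\renewcommand{\refname}{References.}

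\end{document}
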